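\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\HH{\mathcal{H}}
\def\eps{\varepsilon}
\def\Im{\operatorname{Im}}
\def\diam{\operatorname{diam}}
\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}
\def\WF{\mathrm{WF}_A}

\begin{document}
\title{A range description for the spherical Radon transform with centers on an arbitrary closed surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A function supported inside a closed hypersurface $S\subset\RR^n$ is integrated over all spheres centered on $S$. Complete descriptions of the range of this transform have been available when $S$ is a sphere. We describe the range for every closed Lipschitz hypersurface and every $n\ge2$, both by one symmetry relation and by a countable family of moment identities. We then ask when the support, moment and orthogonality conditions known from the spherical case are sufficient. They are not, unless $S$ is convex and no center of curvature lies outside $S$. If $S$ is analytic and its centers of curvature lie strictly inside, they are sufficient, even without the moment conditions. An example shows that analyticity cannot be replaced by smoothness. In particular, among analytic surfaces, the theorem for the sphere remains true verbatim exactly for the surfaces of constant width.
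\end{abstract}

\section{Introduction}

In thermoacoustic and photoacoustic tomography, detectors placed on a closed surface record the integrals of an unknown function over spheres centered at the detectors \cite{KK1}. Let $D\subset\RR^n$, $n\geq2$, be a bounded Lipschitz domain such that $\RR^n\setminus\overline D$ is connected. Let $S=\partial D$, and let $\nu$ be the exterior unit normal.

\begin{definition}
The spherical Radon transform with centers on $S$ is
$$
R_Sf(x,r)=\int_{|y-x|=r}f(y)\,d\sigma(y),\qquad x\in S,\ r\ge0 .
$$
Its \emph{range} is the image of the space $C_0^\infty(\overline D)$ of smooth functions on $\RR^n$ supported in $\overline D$.
\end{definition}

We take $f$ and the data to be real, which is no restriction.

The range is well understood when $S$ is a sphere. Moment conditions were pointed out by Patch \cite{Pa}. Ambartsoumian and Kuchment \cite{AK} completed them in the plane by conditions at the zeros of Bessel functions. Finch and Rakesh \cite{FR} treated odd dimensions. Agranovsky, Kuchment and Quinto \cite{AKQ} treated all dimensions, and read the Bessel conditions as orthogonality to Dirichlet eigenfunctions. Agranovsky, Finch and Kuchment \cite{AFK} then showed that the moment conditions are redundant (see also \cite{AN}, and \cite{Ng} for spaces of constant curvature). More recent descriptions, again for the sphere, use symmetry relations in the radial variable \cite{AAKS1,AAKS2} or only half of the radii \cite{KK2}.

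The problem for other closed curves was raised in \cite{AK}. It is shown in \cite[Section 8]{AKQ} that the moment and orthogonality conditions remain necessary for any smooth $S$. The description of the range in this case, and the sufficiency of these conditions, are listed as open in \cite[Section 3.5]{KK1}. We are not aware of a later solution, even for an ellipse.

This article addresses both questions. Theorem \ref{T:main} describes the range for every $S$ as above, with no convexity assumption and with corners allowed. Theorem \ref{T:classical} shows that the sufficiency of the older conditions is governed by the position of the centers of curvature of $S$ and by its analyticity. To motivate the first theorem, we begin by rewriting the result for the circle in a form that does not refer to rotations.

\section{The case of the circle}

Let $S$ be the unit circle and let $g_l(r)$ be the Fourier coefficients of $g$ in the angular variable.

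\begin{theorem}[\cite{AK}]\label{T:AK}
A function $g\in C_0^\infty(S\times(0,2))$ equals $R_Sf$ with $f\in C_0^\infty(D)$ if and only if, for every $l$, the moments $\int r^{2k}g_l\,dr$ vanish for $0\le k<|l|$, and $\int J_0(\lambda r)g_l(r)\,dr$ vanishes at the nonzero zeros $\lambda$ of $J_l$.
\end{theorem}

Both families of conditions come from one identity. If $g=R_Sf$, Graf's addition formula gives
$$
\int_0^\infty g_l(r)H_0^{(1)}(\lambda r)\,dr=2\pi H_l^{(1)}(\lambda)\int_0^1f_l(s)J_l(\lambda s)s\,ds,
$$
and the same holds with $H^{(2)}$. Therefore
\begin{equation}\label{E:cross}
Y_l(\lambda)\int_0^\infty g_l(r)J_0(\lambda r)\,dr=J_l(\lambda)\int_0^\infty g_l(r)Y_0(\lambda r)\,dr,\qquad\lambda>0 .
\end{equation}
Cross product identities of this type appear in \cite{AAKS1,AAKS2}. At the zeros of $J_l$, (\ref{E:cross}) gives the second family of conditions. As $\lambda\to0$ it gives the first, because $J_l/Y_l=O(\lambda^{2|l|})$.

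The single layer operator with kernel $\frac i4H_0^{(1)}(\lambda|x-y|)$ multiplies $e^{il\theta}$ by $\frac{i\pi}2J_l(\lambda)H^{(1)}_l(\lambda)$. So (\ref{E:cross}) says that \emph{the function $\frac i4\int g(x,r)H_0^{(1)}(\lambda r)\,dr$ on $S$ is the single layer potential of a real density}. This statement makes sense on any surface, and we will see that it always characterizes the range.

\section{Arbitrary surfaces. Formulation of the main results}

Let $\mathcal X$ be the space of $g\in C^\infty(\RR_r;H^{1/2}(S))$ with compact support contained in $r\ge0$. It contains the range. We use the outgoing fundamental solution of $-\Delta-\lambda^2$,
$$
\Phi_\lambda(r)=\frac i4\Big(\frac{\lambda}{2\pi r}\Big)^{n/2-1}H^{(1)}_{n/2-1}(\lambda r),
$$
and the mean $j(\lambda r)$ of $e^{i\lambda x\cdot\omega}$ over $|\omega|=1$, where $r=|x|$. For $\lambda>0$ one has $\Im\Phi_\lambda(r)=c_n\lambda^{n-2}j(\lambda r)$ with $c_n>0$. Put
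$$
G_\lambda(x)=\int_0^\infty g(x,r)\Phi_\lambda(r)\,dr,\qquad
\widehat g(x,\lambda)=\int_0^\infty g(x,r)j(\lambda r)\,dr .
$$
Let $L$ be the operator $-\Delta$ in $D$ with the Dirichlet condition. Let $\Sigma=\{\lambda_k^2\}$ be its spectrum and $\psi_k$ its real orthonormal eigenfunctions. Let $\Psi_\xi$, $\xi\ne0$, be the generalized Dirichlet eigenfunctions of the \emph{exterior} domain. Thus $\Psi_\xi=0$ on $S$, and $\Psi_\xi-e^{i\xi\cdot x}$ is an outgoing solution of $(\Delta+|\xi|^2)u=0$. The brackets $\langle\cdot,\cdot\rangle$ denote the bilinear pairing on $S$.

We call a radial function $h$ on $\RR^n\setminus\{0\}$ \emph{polyharmonic} if $\Delta^Nh=0$ there for some $N$. Such functions are spanned by $r^{2k}$ and $r^{2k}\log r$ when $n=2$, and by $r^{2k}$ and $r^{2k+2-n}$ when $n$ is odd ($k\ge0$).

\begin{theorem}\label{T:main}
For $g\in\mathcal X$ the following are equivalent.
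\begin{enumerate}
\item $g=R_Sf$ for some $f\in C_0^\infty(\overline D)$.
\item The function $F(\xi)=\langle G_{|\xi|},\partial_\nu\Psi_\xi\rangle$ satisfies $F(-\xi)=\overline{F(\xi)}$ for all $\xi\neq0$.
\item There are $\mu_0,\mu_1,\ldots\in H^{-1/2}(S)$ such that, for every radial polyharmonic function $h$,
\begin{equation}\label{E:moments}
\int_0^\infty h(r)g(x,r)\,dr=\sum_{j\ge0}\int_S(\Delta^jh)(x-y)\,\mu_j(y)\,dS(y),\qquad x\in S .
\end{equation}
\end{enumerate}
\end{theorem}

In (\ref{E:moments}) the Laplacian is taken away from the origin, so the sum is finite. One half of these equations determines the $\mu_j$ successively, by inverting the single layer operator of the Laplacian. The other half, with $h=r^{2k}$, then prescribes the polynomials that the usual moments of $g$ must equal. No particular bound on the support of $g$ has to be assumed.

Now let $S$ be $C^\infty$, and let $g$ be smooth on $S\times\RR$ with compact support in $r\ge0$. Put $\rho(x)=\max_{y\in\overline D}|x-y|$. The known necessary conditions \cite{AKQ}, with the sharp form of the support condition, are:
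\begin{itemize}
\item[(C1)] $g(x,r)=0$ for $r\ge\rho(x)$.
\item[(C2)] The moments $\int r^{2k}g(x,r)\,dr$ extend to polynomials $Q_k(x)$ of degree at most $2k$, with $\Delta Q_k=2k(2k+n-2)Q_{k-1}$ and $|Q_k|\le C^{k+1}$ in $D$.
\item[(C3)] $\langle\widehat g(\cdot,\lambda_k),\partial_\nu\psi_k\rangle=0$ for all $k$.
\end{itemize}
If the principal curvatures $\varkappa_i$ of $S$ are positive, its \emph{focal set} consists of the centers of curvature $y-\varkappa_i(y)^{-1}\nu(y)$, $y\in S$. In the plane this is the evolute.

\begin{theorem}\label{T:classical}
\begin{itemize}
\item[(a)] If every $g$ satisfying (C1)--(C3) is in the range, then $D$ is convex, the principal curvatures of $S$ are positive, and the focal set lies in $\overline D$.
\item[(b)] Let $D$ be convex, and let $S$ be real analytic, with positive principal curvatures and with focal set in $D$. Then $g$ is in the range if and only if it satisfies (C1) and (C3).
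\item[(c)] In $\RR^3$ there are $C^\infty$ surfaces of constant width, arbitrarily $C^\infty$-close to the unit sphere, for which some $g$ satisfies (C1)--(C3) but is not in the range.
\end{itemize}
\end{theorem}

For a sphere the focal set is the center, so (b) contains the theorem of \cite{AFK} and hence Theorem \ref{T:AK} (see also the first remark in Section \ref{S:remarks}).

\begin{corollary}\label{C:width}
Let $S$ be real analytic. The conditions $\supp g\subset S\times[0,\diam D]$ and (C3), with or without (C2), describe the range if and only if $D$ is a convex body of constant width.

For an ellipse with semiaxes $a\ge b$, conditions (C1) and (C3) describe the range if $a<\sqrt2\,b$. If $a>\sqrt2\,b$, then even (C1)--(C3) do not.
\end{corollary}

It was expected in \cite[Section 4]{AFK} that for nonspherical $S$ the moment conditions are independent of the orthogonality conditions. For analytic surfaces of constant width, the corollary shows that they are not.

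\section{Proof of Theorem \ref{T:main}}

We write $z=\lambda^2$, where $\Im\lambda\ge0$ and $\lambda\neq0$. Let $S_\lambda\mu$ be the trace on $S$ of $\Phi_\lambda*(\mu\delta_S)$. We use the following standard facts \cite[Chapters 6--9]{Mc}. The operator $S_\lambda:H^{-1/2}(S)\to H^{1/2}(S)$ is symmetric and Fredholm of index zero. Its kernel consists of the normal derivatives of the eigenfunctions of $L$ with eigenvalue $z$. For such an eigenfunction $\psi$, one has $\Phi_\lambda*(\partial_\nu\psi\,\delta_S)=\psi$ in $D$.

For $z\notin\Sigma$ and $f\in L^2(D)$, put
$$
\mu_\lambda=S_\lambda^{-1}G_\lambda,\qquad \mu^f(z)=-\partial_\nu(L-z)^{-1}f .
$$
The extension $U$ of $(L-z)^{-1}f$ by zero satisfies $(-\Delta-z)U=f-\mu^f(z)\delta_S$. Convolving with $\Phi_\lambda$, we obtain the balayage formula
\begin{equation}\label{E:balayage}
\Phi_\lambda*f=S_\lambda\mu^f(z)\quad\text{on }S .
\end{equation}

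\medskip\noindent{\bf $1\Rightarrow2$.} Green's formula gives
\begin{equation}\label{E:extinction}
\Phi_{|\xi|}*(\partial_\nu\Psi_\xi\,\delta_S)=e^{i\xi\cdot x}\quad\text{in }\overline D .
\end{equation}
If $g=R_Sf$, then $G_\lambda=\Phi_\lambda*f$ on $S$. Hence $F(\xi)=\int f(y)e^{i\xi\cdot y}dy$, which has the required symmetry.

\medskip\noindent{\bf $2\Rightarrow3$.} By (\ref{E:extinction}), $F(\xi)=\langle\mu_\lambda,e^{i\xi\cdot x}\rangle$ for $\lambda=|\xi|$, $\lambda^2\notin\Sigma$. So condition 2 implies
\begin{equation}\label{E:far}
\langle\Im\mu_\lambda,e^{i\xi\cdot x}\rangle=0\qquad\text{for }|\xi|=\lambda,\ \lambda^2\notin\Sigma .
\end{equation}
This is all that we use. It says that the potential of $\Im\mu_\lambda$ has zero far field. By Rellich's lemma and the connectedness of the exterior, this potential vanishes outside $D$. Thus $S_\lambda\Im\mu_\lambda=0$, and $\mu_\lambda$ is real.

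The series for the Hankel function gives
$$
\Phi_\lambda(r)=\sum_{k\ge0}(-z)^kA_k(r)+\sigma(\lambda)\sum_{k\ge0}(-z)^kB_k(r).
$$
Here $A_k,B_k$ are real and the second sum is $j(\lambda r)$. For odd $n$, $\sigma=ic_n\lambda^{n-2}$. For even $n$, $\sigma=c_n\lambda^{n-2}(i-\frac2\pi\log(r_0\lambda))$, where $r_0>0$ is at our disposal. Away from the origin, $\Delta A_k=A_{k-1}$, $\Delta B_k=B_{k-1}$ and $\Delta A_0=\Delta B_0=0$. The $A_k$ and $B_k$ form a basis of the radial polyharmonic functions.

Accordingly, write
$$
S_\lambda=A(z)+\sigma B(z),\qquad G_\lambda=G^A(z)+\sigma G^B(z).
$$
All four functions of $z$ are entire, and real for real $z$. (For $A(z)$, note that $A_k$, $k\ge1$, has locally integrable second derivatives, whose $L^1$ norms on a ball decrease faster than any geometric sequence.) The operator $B(z)$ is compact, so $A(z)$ is Fredholm of index zero. Moreover, $A(0)$ is the single layer operator of the Laplacian. It is invertible, provided that for $n=2$ we take $r_0$ large \cite[Chapter 8]{Mc}. By the analytic Fredholm theorem,
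$$
M(z)=A(z)^{-1}G^A(z)
$$
is meromorphic in $\CC$ and holomorphic at $0$.

For small $\lambda>0$, the density $\mu_\lambda$ is real and $\Im\sigma\neq0$. So the equation $S_\lambda\mu_\lambda=G_\lambda$ splits into $A\mu_\lambda=G^A$ and $B\mu_\lambda=G^B$. Hence
\begin{equation}\label{E:split}
A(z)M(z)=G^A(z),\qquad B(z)M(z)=G^B(z).
\end{equation}
Expand $M(z)=\sum(-z)^j\mu_j$. The Taylor coefficients of (\ref{E:split}) are the identities (\ref{E:moments}) for $h=A_k$ and $h=B_k$.

\medskip\noindent{\bf $3\Rightarrow1$.} Since $A(0)$ is invertible, the identities with $h=A_k$ force $M(z)=\sum(-z)^j\mu_j$. Those with $h=B_k$ then give (\ref{E:split}). Therefore $M(\lambda^2)=\mu_\lambda$, and the poles of $M$ lie in $\Sigma$.

\begin{lemma}\label{L:decay}
For every $N$ and $|z|\ge1$,
$$
\|G_\lambda\|_{H^{1/2}}\le C_N|z|^{-N},\qquad
\|\mu_\lambda\|_{H^{-1/2}}\le C_N|z|^{-N}/\dist(z,[0,\infty)).
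$$
\end{lemma}

\begin{proof}
We have $G_\lambda=\int\Phi_\lambda(|y|)\tilde g(\cdot,y)\,dy$, where $\tilde g$ is a constant multiple of $|y|^{1-n}g(\cdot,|y|)$. This function is smooth, compactly supported and flat at $y=0$. Substituting $\Phi_\lambda=-z^{-1}\Delta\Phi_\lambda$ and integrating by parts repeatedly gives the first bound.

For the second, extend $G_\lambda$ to $\tilde G\in H^1(\RR^n)$. Let $L_0$ be the Dirichlet realization of $-\Delta$ in $\RR^n\setminus S$. The potential of $\mu_\lambda$ is
$$
U=\tilde G-(L_0-z)^{-1}(-\Delta-z)\tilde G .
$$
By the spectral theorem, the resolvent has norm at most $C|z|/\dist(z,[0,\infty))$ from $H^{-1}$ to $H_0^1$. It remains to use $\mu_\lambda\delta_S=(-\Delta-z)U$.
\end{proof}

We define $f$ by the eigenfunction series familiar from inversion \cite{Ku,AgK}:
\begin{equation}\label{E:series}
f=\sum_k\langle G_{\lambda_k},\partial_\nu\psi_k\rangle\,\psi_k .
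\end{equation}
The lemma, the bound $\|\partial_\nu\psi_k\|_{H^{-1/2}}\le C\lambda_k^2$ and the Weyl bound for $\lambda_k$ show that $f$ lies in the domain of every power of $L$.

Next we compare the poles of $M$ and $\mu^f$. By the lemma, $M$ has at most a simple pole at $z_*=\lambda_*^2\in\Sigma$. Its residue is real and lies in the kernel of $S_{\lambda_*}$. Hence
$$
M(z)=-\frac{\partial_\nu f_*}{z_*-z}+O(1)
$$
for some real $f_*\in\ker(L-z_*)$. The potentials $U_z=\Phi_\lambda*(M(z)\delta_S)$ therefore satisfy $(z_*-z)U_z\to-f_*$ in $D$. For $\psi\in\ker(L-z_*)$, Green's formula gives
$$
(z_*-z)\int_DU_z\psi\,dx=-\langle G_\lambda,\partial_\nu\psi\rangle .
$$
Letting $z\to z_*$, we see that $f_*$ is the projection of $f$ onto this eigenspace. Thus $f$ is real and $M-\mu^f$ is entire.

For $|z|\geq1$ this difference is $O(1/|\Im z|)$. The maximum principle, applied to $(z^2-R^2)(M-\mu^f)$ in the disks $|z|\le R$, shows that it is a polynomial. It tends to zero as $z\to-\infty$. Hence $M=\mu^f$.

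Finally, as $z\to-\infty$,
$$
\mu^f(z)=\sum_{j<N}z^{-j-1}\partial_\nu L^jf+O(|z|^{-N-1}),
$$
while $M(z)$ decays faster than any power. So $\partial_\nu L^jf=0$ for all $j$. Each $L^jf$ thus has zero Cauchy data, and the extension of $f$ by zero satisfies $\Delta^jf\in L^2(\RR^n)$ for all $j$. This means that $f\in C_0^\infty(\overline D)$. By (\ref{E:balayage}), $G_\lambda=\Phi_\lambda*f$ on $S$. Taking imaginary parts, we find that $g$ and $R_Sf$ have the same Hankel transform. Hence $g=R_Sf$. \qed

\section{Proof of Theorem \ref{T:classical} and its corollary}

\subsection{The geometric obstruction}

Consider the compact convex set
$$
D^*=\{y:\ |x-y|\le\rho(x)\text{ for all }x\in S\}\supset\overline D .
$$
Suppose that $D^*\neq\overline D$. Take a smooth $f_0\ne0$ supported in $\operatorname{int}D^*\setminus\overline D$, and let $g=R_Sf_0$. Condition (C1) holds by the definition of $D^*$. Condition (C2) holds with $Q_k=|x|^{2k}*f_0$. Condition (C3) holds because $\widehat g$ is the trace of the Helmholtz solution $j(\lambda|\cdot|)*f_0$.

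If also $g=R_Sf$ with $f\in C_0^\infty(\overline D)$, then $j(\lambda|\cdot|)*(f-f_0)$ vanishes on $S$. For $\lambda^2\notin\Sigma$ it then vanishes in $D$, and so everywhere. The Fourier transform of $f-f_0$ therefore vanishes on almost every sphere, and $f=f_0$. This is impossible.

So under the hypothesis of (a), $\overline D=D^*$ is convex. Given $y\in S$, apply this to the points $y+\eps\nu(y)\notin D^*$ and let $\eps\to0$. We obtain $x\in S$ with $|x-y|=\rho(x)$. The ball with center $x$ and radius $|x-y|$ contains $D$ and is tangent to $S$ at $y$. Hence the principal curvatures at $y$ are at least $|x-y|^{-1}$, and the centers of curvature lie on the chord $[y,x]\subset\overline D$. This proves (a).

\subsection{Sufficiency for analytic surfaces}

Assume the hypotheses of (b), and let $g$ satisfy (C1) and (C3). We construct a candidate $f$ and a layer $m$ on $S\times\RR$ that measures the failure of $g=R_Sf$. We show that $m$ is analytic in time in a weak sense. Holmgren's theorem then finishes the proof.

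We use the calculus of analytic wave front sets $\WF$ and their description by the FBI transform \cite[Sections 8.4, 8.5, 9.6]{H2}, as well as the following three facts.
\begin{itemize}
\item[(H1)] If a distribution vanishes on one side of an analytic hypersurface near a point of its support, then the conormals at this point belong to its $\WF$ \cite[Theorem 8.5.6]{H2}.
\item[(H2)] If $D$ is convex, $U\subset D$ is open, and a solution of the wave equation in $D\times\RR$ vanishes in $U\times(t_1,\infty)$, then it vanishes for $t>t_1+\dist(x,U)$. This is the Holmgren--John theorem; see \cite[Section 8.6]{H2}.
\item[(G)] Consider $\partial_1\partial_2Z=\sum_{|\alpha|\le2}a_\alpha\partial^\alpha Z$, with analytic coefficients and $\sum|a_\alpha(0)|$ sufficiently small. Near $0$ there is a unique analytic solution that agrees with a given analytic function on $x_1=0$ and on $x_2=0$ \cite[Theorem 5.1.1]{H1}.
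\end{itemize}

The hypothesis on the focal set enters as follows. For $x$ outside $D$ or near $S$, the critical points of $y\mapsto|x-y|^2$ on $S$ are nondegenerate. Their number is thus constant on this connected set. For large $|x|$ it equals two, since the Gauss map is a diffeomorphism. So \emph{for $x$ near $S$ there are exactly two critical points, a nondegenerate minimum and a nondegenerate maximum}. In particular, $\rho$ is analytic near $S$.

\medskip\noindent{\bf The layer $m$.}
The Fourier transform in time is $\widehat a(\lambda)=\int a(t)e^{i\lambda t}dt$. Convolutions are now taken in $\RR^{n+1}$. A function on $S\times\RR$ is identified with the corresponding layer, and $f(x)$ with $f(x)\delta(t)$.

Let $E^\pm$ be the retarded and advanced fundamental solutions of $\Box=\partial_t^2-\Delta$, so that $\widehat{E^+}=\Phi_\lambda$. Define $W$ by $\widehat W=j(\lambda|x|)$. It is even in $t$, is supported in $|t|\le|x|$, and solves $\Box W=0$. It is the kernel of the Weyl transform used in \cite{AKQ}. Let $\HH$ be the identity for odd $n$ and the Hilbert transform in $t$ for even $n$. The formula for $\Im\Phi_\lambda$ means that
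$$
E^+-E^-=\Lambda W,\qquad \Lambda=c\,\HH\partial_t^{n-2},\quad c\ne0 .
$$

Let $u$ solve $\Box u=0$ in $D\times\RR$, vanish for $t\ll0$, and have the Dirichlet data $\int g(x,r)W(r,t)\,dr$. These data are smooth, even, and supported in $|t|\le\rho(x)$. Their Fourier transform is $\widehat g$. The coefficient $u_k(t)=\int u\psi_k\,dx$ satisfies
$$
u_k''+\lambda_k^2u_k=-\langle u,\partial_\nu\psi_k\rangle,
$$
so by (C3) it vanishes for large $t$. Hence $u$ is even in $t$. Since $\rho$ is $1$-Lipschitz, finite speed of propagation shows that $u$ is supported in $|t|\le\rho(x)$.

The solution $v=\Lambda u$ is smooth and odd. For $t>0$ its Dirichlet data are $b=\int g(x,r)E^+(r,t)\,dr$. The function $b$ is smooth, vanishes for $t\le0$, and has $\widehat b=G_\lambda$. Let $v^e$ be the exterior solution with Dirichlet data $b$ and zero initial data, extended oddly to $t<0$. Put
$$
f=\partial_tv(\cdot,0)\,1_D,\qquad m=\partial_\nu v-\partial_\nu v^e,\qquad m_\pm=m\,1_{\pm t>0}.
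$$
Then $m$ is \emph{smooth and odd} on $S\times\RR$. By the energy estimates it grows at most exponentially.

Glue $v$ and $v^e$ for $t>0$ and extend by zero to $t<0$. Applying $\Box$ to the result gives $f+m_+$, so the result equals $E^+*f+E^+*m_+$. Restricting to $S$, we get
\begin{equation}\label{E:b}
b=E^+*f+E^+*m_+\quad\text{on }S\times\RR .
\end{equation}
Restricting to $D$ and using oddness, we get
\begin{equation}\label{E:u0}
\Lambda u_0=E^+*m_++E^-*m_-\quad\text{in }D\times\RR,\qquad u_0:=u-W*f .
\end{equation}
The function $u_0$ is even and supported in $|t|\le\rho(x)$.

\medskip\noindent{\bf Weak analyticity of $m$.}
For $\phi$ analytic on $S$ and $x\in S$, put
\begin{align*}
k_0(x,t)&=\int_S(E^++E^-)(x-y,t)\,\phi(y)\,dS(y),\\
k_1(x,t)&=\int_S\partial_{\nu(x)}(E^++E^-)(x-y,t)\,\phi(y)\,dS(y).
\end{align*}

\begin{lemma}\label{L:kernel}
The following holds for $i=0,1$, uniformly in $x\in S$, with $\rho=\rho(x)$. The even distribution $k_i(x,\cdot)$ is analytic for $t\ne\pm\rho$, in particular at $t=0$. For small $\delta>0$ there is a distribution $\kappa_i(x,\cdot)$, supported in $[\rho,\rho+\delta]$ and analytic in $(\rho,\rho+\delta)$, such that $k_i-\HH\kappa_i$ is analytic at $t=\rho$.
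\end{lemma}

\begin{proof}
Let $p(s)\,ds$ be the image of $\phi\,dS$ under $y\mapsto|x-y|^2$. It is supported in $[0,\rho^2]$ and analytic inside. By the analytic Morse lemma, near the two endpoints $p$ equals an analytic function times $s^{(n-3)/2}$ and $(\rho^2-s)^{(n-3)/2}$, respectively.

Write $\chi_+^a(s)=s_+^a/\Gamma(a+1)$. For $t>0$, $E^+$ is a multiple of $\chi_+^{(1-n)/2}(t^2-|x|^2)$. So for $t\ne0$,
$$
k_0(x,t)=c'\big(\chi_+^{(1-n)/2}*p\big)(t^2).
$$
This is analytic for $t\neq0,\pm\rho$. Since $\chi_+^{(1-n)/2}*\chi_+^{(n-3)/2+j}=\chi_+^j$, it is given near $t=0$ by a convergent series in $t^2$. There is no additional term supported at $t=0$, because the contribution of $s^{(n-3)/2+j}$ is homogeneous in $t$ of degree $2j\ge0$.

Now consider $s=\rho^2$. For odd $n$ the convolution is a derivative of $p$ of order $(n-3)/2$. So, modulo analytic functions, $k_0=\alpha(t)1_{t>\rho}$ with $\alpha$ analytic. For even $n$ the convolution is a derivative of
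$$
\int(s-s')_+^{-1/2}(\rho^2-s')_+^{-1/2}a(s')\,ds',
$$
with $a$ analytic near $\rho^2$ and divisible by $(\rho^2-s')^{(n-2)/2}$. Expanding $a$ in powers, one finds that $k_0=\alpha(t)\log|t-\rho|$ modulo analytic functions, with $\alpha$ analytic. In both cases a constant multiple of $\alpha1_{[\rho,\rho+\delta]}$ serves as $\kappa_0$.

For $k_1$, replace $\phi$ by $-2\nu(x)\cdot(x-y)\phi(y)$ and take one more derivative in $s$. The new density vanishes to second order at $y=x$, so $p$ gains a factor $s$, and the argument at $t=0$ is unchanged. At $t=\rho$, the extra derivative may add a multiple of $\delta(t-\rho)$ to $\kappa_1$.
\end{proof}

\begin{lemma}\label{L:weak}
For every $\phi$ analytic on $S$, the function $\langle m(\cdot,t),\phi\rangle$ is analytic on $\RR$.
\end{lemma}

\begin{proof}
Fix $t_0\ge0$ and $T=t_0+3\diam D$. In $D\times\RR$ put
$$
w=E^+*(m1_{[t_0,T]}),\qquad u_1=u_0-W*(m1_{[0,t_0]}).
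$$
Then $u_1$ has compact support in time and vanishes for $t>t_0+\rho(x)$. By (\ref{E:u0}),
\begin{equation}\label{E:w}
w=\Lambda u_1\quad\text{for }t_0<t<T .
\end{equation}
Consequently $w(x,\cdot)$ is analytic outside $[t_0,t_0+\rho]\cup[T,T+\rho]$. The same statements hold for the interior Cauchy data on $S$, which are distributions in $t$ depending continuously on $x$.

\emph{Step 1.} We claim that $\langle w(\cdot,\tau),\phi\rangle$ is analytic on $[t_0,t_0+\min_S\rho)$, \emph{including the left endpoint}. Write the boundary form of Green's representation of $\widehat w$ once with $\Phi_\lambda$ and once with $\overline{\Phi_\lambda}$. Adding the two formulas and integrating against $\phi$, we get
\begin{equation}\label{E:Kirchhoff}
\langle w(\cdot,\tau),\phi\rangle=\int_S\!\int_\RR\big[\partial_\nu w(x,t)k_0(x,t-\tau)-w(x,t)k_1(x,t-\tau)\big]dt\,dS(x).
\end{equation}

We use an elementary rule. Suppose that $a$ and $k$ are analytic outside compact sets $I$ and $I'$, and are holomorphic and $O(1/|t|)$ near infinity in a strip about $\RR$. Then $\int a(t)k(t-\tau)\,dt$ is analytic for $\tau\notin I-I'$. To see this, split the line into intervals on each of which one factor is analytic, and move $\tau$ into that factor. The bounds so obtained are uniform in the parameter $x$. By Lemma \ref{L:kernel}, the rule shows that (\ref{E:Kirchhoff}) is analytic for $t_0<\tau<t_0+\min_S\rho$.

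To treat the endpoint, we split the inner integral of the second term (the first is handled in the same way):
\begin{multline*}
\int\Lambda u_1(t)\,\HH\kappa_1(t-\tau)\,dt+\int(w-\Lambda u_1)(t)\,\HH\kappa_1(t-\tau)\,dt\\
+\int w(t)\,(k_1-\HH\kappa_1)(t-\tau)\,dt .
\end{multline*}
Since $\HH$ is orthogonal, the first integral equals $c\int\partial_t^{n-2}u_1(t)\kappa_1(t-\tau)\,dt$. For $\tau>t_0$ the supports are disjoint, so it vanishes. The second integral is analytic near $\tau=t_0$ by (\ref{E:w}) and the rule. So is the third, because $k_1-\HH\kappa_1$ is singular only at $-\rho$ and $\rho+\delta$. Finally, near $t_0$ the left side of (\ref{E:Kirchhoff}) is the continuous function $\int_{t_0}^\tau\langle m(\cdot,t),k_0(\cdot,\tau-t)\rangle dt$. This proves the claim.

Let $\mathcal A$ be the Banach space of bounded holomorphic functions on any fixed complex neighborhood of $S$. By the Baire category theorem, $\tau\mapsto w(\cdot,\tau)|_S$ is analytic on the same interval as a function with values in $\mathcal A'$.

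\emph{Step 2.} We pass from $w$ to $m$. Let $d(x)$ be the signed distance to $S$, positive in $D$. There are analytic solutions $Z^\pm$ of the wave equation near $S\times\{0\}$ such that
$$
Z^\pm=t\phi\ \text{ on }S,\qquad Z^\pm=0\ \text{ on }t=\pm d(x).
$$
Indeed, use as coordinates $d$, $\theta=t\mp d$, and local coordinates on $S$. The principal part of $\Box$ is $\pm2\partial_d\partial_\theta-\partial_d^2-\Delta_d$, where $\Delta_d$ is tangential. After rescaling first $\theta$ and then all variables, (G) applies. The local solutions patch by uniqueness.

Let $Z=Z^+1_{t>d}$ in $D$ and $Z=Z^-1_{t>-d}$ outside. The surfaces $t=\pm d$ are characteristic and $Z$ is continuous across them. So for $t$ less than some $\delta'>0$, $\Box Z$ is the layer
$$
\zeta=(\partial_\nu Z^+-\partial_\nu Z^-)1_{t>0}.
$$
Thus $E^+*\zeta=t_+\phi$ on $S$ for $t<\delta'$. Since $E^+$ is even in $x$,
$$
\int_{t_0}^\tau(\tau-t)\langle m(\cdot,t),\phi\rangle\,dt=\int_{t_0}^\tau\langle w(\cdot,t),\zeta(\cdot,\tau-t)\rangle\,dt,\qquad t_0\le\tau<t_0+\delta'.
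$$
Decreasing $\delta'$ if necessary, we may regard $\zeta$ as an analytic function on $[0,\delta')$ with values in some $\mathcal A$. By Step 1, the right side is analytic on $[t_0,t_0+\delta')$. Differentiating twice, we see that $\langle m,\phi\rangle$ is analytic there too.

The number $\delta'$ does not depend on $t_0$, so $\langle m,\phi\rangle$ is analytic on $[0,\infty)$, including the endpoint. It is also smooth and odd on $\RR$. Its Taylor series at $0$ is therefore odd and represents it on both sides of $0$.
\end{proof}

\begin{lemma}\label{L:WF}
For all $y\in S$ and $s\in\RR$, the point $(y,s;\nu(y),1)$ does not belong to the analytic wave front set of the layer $m$.
\end{lemma}

\begin{proof}
Let $\mathcal B\subset\CC^n$ be a ball containing $S$. By Lemma \ref{L:weak} and Baire's theorem, the functions $\langle m(\cdot,t),\phi\rangle$, with $\phi$ entire, extend to a fixed complex neighborhood of $s$ and are bounded there by $C\sup_{\mathcal B}|\phi|$.

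Take $\phi(x)=\exp(-i\eta\cdot x-\eps\tau(x-y')^2)$ with $\tau>0$, $|\eta|\le\eps\tau$ and $y'$ near $y$. Then $\sup_{\mathcal B}|\phi|\le e^{C\eps\tau}$. Integrate $\langle m,\phi\rangle$ against $e^{-i\tau t-\tau(t-s')^2}$, with $s'$ near $s$, over a small interval about $s$. Shifting the contour in $t$ gains a factor $e^{-c\tau}$, with $c>0$ independent of $\eps$. For small $\eps$, this FBI transform of the layer thus decays exponentially. Hence $(y,s;0,1)$ is not in its $\WF$.

In analytic coordinates that flatten $S$, the layer has the form $\tilde m\otimes\delta(x_n)$. By the rules for integration along $x_n$ and for tensor products, a covector with nonzero time component lies in its $\WF$ exactly when the tangential part lies in $\WF(\tilde m)$. So the normal component is irrelevant.
\end{proof}

\noindent{\bf End of the proof of (b).}
Consider the solution
$$
Y=u_0+W*m_-
$$
of the wave equation in $D\times\RR$. It vanishes for $t>\rho(x)$. We claim that $Y=0$.

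Suppose not, and let $\beta(x)=\sup\{t:(x,t)\in\supp Y\}$. By (H2), $\beta$ is finite and $1$-Lipschitz, so it extends to $\overline D$. Let $s=\max_{\overline D}(\beta-\rho)$. This maximum is attained on $S$. Otherwise, for some $s'<s$, the function $Y$ vanishes near $S$ in the region $t>\rho(x)+s'$. Its extension by zero then solves the wave equation in that region and vanishes for large $t$. By finite speed of propagation it vanishes in the whole region, contrary to the choice of $s$.

Let the maximum be attained at $x_0\in S$, and let $y\in S$ be the point farthest from $x_0$. Take $x\in D$ on the chord $[x_0,y]$, close to $x_0$. Then $\rho(x)=\rho(x_0)-|x-x_0|$, while $\beta(x)\ge\beta(x_0)-|x-x_0|$. So the maximum is also attained at $x$. Near $x$ the function $\rho$ is analytic, and $\nabla\rho(x)=-\nu(y)$. By (H1),
\begin{equation}\label{E:sing}
(x,\rho(x)+s;\nu(y),1)\in\WF(Y).
\end{equation}

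Take $T$ large, and put $m^T=m1_{|t|<T}$ and $Y^T=u_0+W*m^T_-$. Near the point in question, $Y=Y^T$, and (\ref{E:u0}) gives $\Lambda Y^T=E^+*m^T$. The operator $\Lambda$ does not change $\WF(Y^T)$ at covectors with nonzero time component. Indeed, $\partial_t$ is elliptic there. For even $n$, the functions $Y^T\pm i\HH Y^T$ extend holomorphically in $t$ to opposite half-planes, so $\HH$ acts microlocally as $\pm i$.

Away from the origin, $\WF(E^+)$ lies in the conormal bundle of the light cone. By the rule for convolutions, the singularity (\ref{E:sing}) must come from a singularity of $m^T$ with the same covector, on the ray from $x$ in the direction $\nu(y)$. This ray meets $S$ only at $y$, and the corresponding time is $s$. This contradicts Lemma \ref{L:WF}. Hence $Y=0$.

Thus $u_0=-W*m_-$, and by evenness $u_0=W*m_+$. Take the Fourier--Laplace transform for large $\Im\lambda$. By (\ref{E:b}) and (\ref{E:balayage}), $\widehat m_+=\mu_\lambda-\mu^f(\lambda^2)$. Therefore
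$$
\widehat u_0(\cdot,\lambda)=j(\lambda|\cdot|)*\big((\mu_\lambda-\mu^f(\lambda^2))\delta_S\big)\quad\text{in }D .
$$
By analytic continuation this persists for $\lambda>0$, $\lambda^2\notin\Sigma$. There $\widehat u_0$ and $\mu^f$ are real. So $j(\lambda|\cdot|)*(\Im\mu_\lambda\,\delta_S)$ vanishes in $D$, and hence in $\RR^n$. This is (\ref{E:far}), and the proof of Theorem \ref{T:main} shows that $g$ is in the range. The converse is the necessity of (C1) and (C3). \qed

\subsection{A smooth counterexample}

Consider finite real sums $\sum c_{jl}s^je^{il\theta}$. We call such a sum \emph{admissible} if it contains only terms with $j<|l|$. Put $P(\sigma)=\sigma^2-1$. A bar will denote the mean value over $\vartheta\in\mathbb T=\RR/2\pi\mathbb Z$.

\begin{lemma}\label{L:step}
Fix $N\geq40$. For a large integer $M$, put $\eps=M^{-N/4}$ and $P_\eps=P(\sigma-\eps\cos\vartheta)$. There is a real polynomial $K(\sigma,\vartheta)$, of degree $O(M)$ in $\sigma$ and of trigonometric degree $O(1)$ in $\vartheta$, such that $K$ is divisible by $P_\eps^{N+1}$, $\overline K=P^N$, and
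$$
|K-P^N|=O(M^{1-N/4})\quad\text{for }|\sigma|\le3 .
$$
\end{lemma}

\begin{proof}
Choose real trigonometric polynomials $e_0,e_1$ with $\overline{e_i\cos^j\vartheta}=\delta_{ij}$ for $0\le j\le2N+2$. Put
$$
e=-e_0-\frac{\sigma e_1}{2\eps(N+1)} .
$$
Taylor's formula gives $\overline{eP_\eps^{N+1}}=-P^{N+1}+\sigma^2P^N=P^N$. Now let
$$
\gamma=(1-P^2/64)^M,\qquad V=\frac{1-\gamma}{P}\,P_\eps,\qquad
K=P^NV^{N+1}+eP_\eps^{N+1}\big(1-\overline{V^{N+1}}\big).
$$
The statements about the degrees, the divisibility and the mean are clear.

For $|\sigma|\le3$ we have $0\le\gamma\le e^{-MP^2/64}$ and $|(1-\gamma)/P|\le M^{1/2}$. Also $P_\eps-P=O(\eps)$, with mean $O(\eps^2)$. Hence
$$
V^{N+1}-1=O(\gamma+\eps M^{1/2}),\qquad \overline{V^{N+1}}-1=O(\gamma+\eps^2M).
$$
Since $|P|^j\gamma=O(M^{-j/2})$, we obtain
$$
|K-P^N|=O\big(M^{-N/2}+\eps M^{1/2}+\eps^{-1}M^{-(N+1)/2}+\eps^N+\eps M\big)=O(M^{1-N/4}).\qedhere
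$$
\end{proof}

\begin{lemma}\label{L:flat}
There are $\eta\in C^\infty(\mathbb T)$, arbitrarily small in $C^\infty$, and $h\in C^\infty(\mathbb T\times[-2,2])$ with the following properties. The function $h$ is a limit of admissible sums. It vanishes to infinite order on the curves $s=\eta(\theta)\pm1$, but does not vanish identically between them.
\end{lemma}

\begin{proof}
Start with $N_0\ge40$, $\eta_0=0$ and $h_0=P(s)^{N_0}\cos(2N_0+1)\theta$. Suppose that $h_i=P(s-\eta_i(\theta))^{N}p_i(\theta,s)$ is admissible, where $N=N_0+i$ and $\eta_i,p_i$ are polynomials (trigonometric in $\theta$). With $K$ from Lemma \ref{L:step}, put
$$
\eta_{i+1}=\eta_i+\eps\cos M^2\theta,\qquad h_{i+1}=K(s-\eta_i(\theta),M^2\theta)\,p_i(\theta,s).
$$
Then $h_{i+1}$ is divisible by $P(s-\eta_{i+1})^{N+1}$. Since $K-P^N$ has zero mean, the difference $h_{i+1}-h_i$ contains only frequencies $|l|\ge M^2-O(M)$. Its degree in $s$ is $O(M)$. So $h_{i+1}$ is admissible for large $M$.

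By the inequalities of Markov and Bernstein, each derivative of this difference costs a factor $O(M^2)$. Hence $h_{i+1}-h_i$ and $\eta_{i+1}-\eta_i$ are $O(M^{-1})$ in $C^{[N/10]}$. Choose $M$ at each step so that these norms are at most $2^{-i}\eps_0$. Both sequences converge in $C^\infty$. For small $\eps_0$ and large $N_0$, the limits have the stated properties.
\end{proof}

Let $\theta$ be the azimuthal angle of a unit vector $\omega\in\RR^3$. Take $\chi,\chi_1\in C_0^\infty(0,1)$ with $\chi\ne0$ and $\chi_1=1$ on $\supp\chi$. Define
$$
H(\omega)=1+\chi_1(\omega_3)\eta(\theta)\ \text{ for }\omega_3\ge0,\qquad H(-\omega)=2-H(\omega).
$$
This is the support function of a smooth body $D$ of constant width $2$, close to the unit ball. For $x\in D$ and $\omega_3\in\supp\chi$, we have $|x\cdot\omega-\eta(\theta)|\le1-\dist(x,S)$.

Let $h^0$ equal $h$ for $|s-\eta(\theta)|\le1$ and zero elsewhere. It is smooth. Consider the solution
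$$
U(x,t)=\int_{|\omega|=1}\chi(\omega_3)\,h^0(\theta,t+x\cdot\omega)\,d\omega
$$
of the wave equation in $\RR^{3+1}$. It vanishes for $x\in\overline D$, $|t|\ge2$. It also vanishes for $x\in D$, $|t|<\dist(x,S)$. Indeed, there $h^0$ can be replaced by $h$, and $(t+x\cdot\omega)^j$ has degree at most $j$ in $\theta$, so every admissible sum integrates to zero.

However, $U$ is not identically zero in $D\times\RR$. Its Fourier transform in $t$ is a superposition of the waves $e^{-i\lambda x\cdot\omega}$, and such a superposition vanishes in $D$ only if its density does. So at least one of the even solutions
$$
U(x,t)+U(x,-t),\qquad \partial_t\big(U(x,t)-U(x,-t)\big)
$$
is nonzero in $D\times\RR$. Call it $u$, and put $g(x,r)=-2r\,\partial_tu(x,r)$ for $x\in S$, $r\ge0$.

All derivatives of $u$ vanish on $\overline D\times\{0\}$, so $g$ is flat at $r=0$. Condition (C1) holds since $\rho=2$ on $S$. Since $j(r)=\sin r/r$, integration by parts gives $\widehat g=\widehat u|_S$. This is the trace of a Helmholtz solution, which gives (C3). Condition (C2) holds with
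$$
Q_k(x)=(2k+1)\int t^{2k}u(x,t)\,dt .
$$
These are polynomials of degree at most $2k$ by the formula for $U$, and the recurrence follows from the wave equation.

Suppose that $g=R_Sf$. Then $\widehat u=j(\lambda|\cdot|)*f$ on $S$, and hence in $D$. So $u=W*f$, and $f$ is a multiple of $\partial_t^2u(\cdot,0)=0$. Thus $u=0$ in $D\times\RR$, a contradiction. This proves (c). \qed

\subsection{Proof of Corollary \ref{C:width}}

Suppose that the conditions describe the range. Repeat the proof of (a) with $\rho$ replaced by $\diam D$. It shows that $D$ is convex and that every point of $S$ is an endpoint of a diameter. A diameter is normal to $S$ at both ends, so $D$ has constant width.

Conversely, let $D$ have constant width $a=\diam D$. Then $\rho=a$ on $S$, and $\varkappa_i\ge1/a$ as in the proof of (a). The map $y\mapsto y-a\nu(y)$ is a smooth involution of $S$, so its differential is invertible. Hence $\varkappa_i\neq1/a$, the focal set lies in $D$, and (b) applies.

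The evolute of an ellipse lies in the convex hull of its four cusps $(\pm(a^2-b^2)/a,0)$ and $(0,\pm(a^2-b^2)/b)$. It lies inside the ellipse if $a^2<2b^2$ and leaves its closure if $a^2>2b^2$. \qed

\section{Remarks}\label{S:remarks}

\begin{itemize}
\item Theorem \ref{T:AK} concerns functions compactly supported in the open domain. In our theorems this case is obtained by requiring $g$ to vanish near $r=0$. Indeed, suppose that $R_Sf=0$ for $r<\eps$. The free wave with initial value $f$ then vanishes on $S$, and hence outside $D$, for $|t|<\eps$. By the Holmgren--John theorem, $f=0$ within distance $\eps$ of $S$.

\item When $g$ is in the range, $F$ is the Fourier transform of $f$. So condition 2 of Theorem \ref{T:main} plays the role of the evenness condition for the classical Radon transform. The recovery of Radon projections through single layer potentials or through the exterior problem is due to Do and Kunyansky \cite{DK} and to Eller, Hoskins and Kunyansky \cite{EHK}. For the sphere, Kuchment and Kunyansky \cite{KK2} describe the range by imposing all the classical range conditions on these projections. Theorem \ref{T:main} shows that with full data the symmetry alone suffices, on any surface.

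\item The proof of $2\Rightarrow3$ uses only arbitrarily small $|\xi|$. So condition 2 needs to be checked only in a neighborhood of the origin.

\item The proof of Theorem \ref{T:classical}(a) shows why something beyond (C1)--(C3) is needed in general: these conditions cannot tell a source inside $D$ from a source in $D^*\setminus\overline D$.

\item Theorem \ref{T:main} has no exceptional cases, but Theorem \ref{T:classical} does not decide everything about the older conditions. We do not know whether they suffice for an analytic surface that is touched from inside by its focal set, such as the ellipse with $a=\sqrt2\,b$. Lemma \ref{L:kernel} uses the nondegeneracy that fails there. We have also constructed the smooth counterexample only for $n=3$.
\end{itemize}

\end{document}
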